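\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\prt}{\partial}
\newcommand{\hg}{\hat g}
\newcommand{\Zgh}{Z_{\rm gh}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\begin{center}
{\large\bf Macroscopic wave functions of non-critical strings\\
at one loop for arbitrary topology}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate the one-loop correction to the macroscopic wave function
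$\Gamma(A,\ell_1,\dots,\ell_N)$ of Liouville theory on every orientable
bordered surface of negative Euler characteristic, at arbitrary conformal
structure and for either sign of the classical curvature. We prove that the
determinant of the fluctuations equals the square root of the ghost
determinant times an explicit finite-dimensional Jacobian. For hyperbolic
solutions this is the Jacobian between the conformal moduli and the
Fenchel--Nielsen coordinates. The one-loop dependence on the area and the
boundary lengths is thus given entirely by classical data. For a sphere with
three round holes we express it in elementary functions. We also show that the
non-local term in the boundary condition of Ambj\o rn, Hayasaka and Nakayama
drops out of the wave function.
\end{abstract}

\section{Introduction}

Matrix models give the macroscopic loop functions of two-dimensional gravity
for any number of loops \cite{ajm,mss}. In the continuum one has to calculate
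the Liouville path integral $\Gamma(A,\ell_1,\dots,\ell_N)$ at fixed area and
fixed boundary lengths. Ambj\o rn, Hayasaka and Nakayama \cite{ahn} began the
calculation of its one-loop correction on the disk. They treated the
rotationally symmetric modes, and fixed an unknown function in their boundary
condition by comparison with the matrix model. The disk is now well
understood. Its exact amplitude was found in \cite{fzz} and proved in
\cite{ars}, and one-loop calculations have been carried out in
\cite{mt,msy,cf}. The cylinder is also known exactly \cite{cyl}.

Much less is explicit when the Euler characteristic $\chi$ is negative. The
bootstrap represents the amplitude as an integral over Virasoro blocks
\cite{grw,cer}, which are given by series in the sewing parameters. For
non-positive curvatures Cercl\'e \cite{cercle} has proved that the
semi-classical fluctuations form a massive free field with Robin boundary
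conditions. The one-loop correction is the determinant of this field, and to
our knowledge it has not been evaluated for $\chi<0$. On a closed surface the
Hodge decomposition relates it to the ghost determinant \cite{dp}, but the
boundary conditions do not respect this decomposition. There are reasons to
expect a relation nevertheless. Conformal blocks are wave functions on
Teichm\"uller space \cite{verlinde}, and an identity between their one-loop
term and the ghost measure was recently obtained by Chae, as a formal sewing
series on closed surfaces \cite{chae}. Also, in the first order formulation of
Jackiw--Teitelboim gravity the corresponding ratio of determinants is a
torsion, which gives the symplectic volume of flat connections
\cite{witten,sss}.

In the present paper we evaluate the determinant for all $\chi<0$. The result,
eq.\ \rf{main}, is an exact identity between zeta-regularized determinants at
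finite moduli, with the constant included. It allows either sign of the
curvature and a different extrinsic curvature on each boundary. It leads to the
closed formula \rf{wave} for the wave function at one loop.

\section{The semi-classical limit}

Let $M$ be a compact, connected, oriented surface of genus $h$ with $N\geq1$
boundary circles $C_i$, so that $\chi=2-2h-N$. We write $n$ and $t$ for the
outward unit normal and the unit tangent, $\star$ for the rotation which takes
$n$ to $t$, and $D$ for the derivative with respect to arc length. The Gaussian
curvature is $K$ and the geodesic curvature is $k$, with $k=1$ on the unit
disk. For a reference metric $\hg$ the wave function is\footnote{The coupling
$\alpha$ of \cite{ahn} is $\sqrt2\,b$, and their $k$ is twice ours.}
\begin{gather}
\Gamma_{\hg}(A,\ell)=\int[\cD\phi]_{\hg}\,\e^{-S}\;
\delta\Bigl(\int_M\e^{2b\phi}-A\Bigr)\prod_{i=1}^N
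\delta\Bigl(\oint_{C_i}\e^{b\phi}-\ell_i\Bigr),\label{def}\\
S=\frac1{4\pi}\int_M\bigl(|\nabla\phi|^2+2Q\hat K\phi\bigr)
+\frac Q{2\pi}\oint\hat k\phi,\qquad Q=b+\frac1b .
\end{gather}
The loop function of the string is the integral of $\Gamma$ over the moduli,
against the matter and ghost partition functions.

The ghost operator acts on vector fields. With
$(Pv)_{ab}=\nabla_av_b+\nabla_bv_a-g_{ab}\dv v$ it is \cite{alvarez}
\begin{equation}\label{H}
H=-\nabla^2-K,\qquad v_n=(Pv)_{nt}=0\quad\mbox{on }\prt M .
\end{equation}
For $\chi<0$ it is invertible, and we put $\Zgh=(\det H)^{1/2}\,\vol$. Here
$\vol$ is the volume element on Teichm\"uller space given by the norm
$\frac14\int\delta g^{ab}\delta g_{ab}$ of transverse traceless variations.
For $g=\e^{2\sigma}\hg$ the conformal anomaly gives
\begin{gather}
\Gamma_g=\e^{c_LI/6}\,\Gamma_{\hg},\qquad
\Zgh(g)=\e^{-26I/6}\Zgh(\hg),\qquad c_L=13+6b^{-2}+6b^2,\label{weyl}\\
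I=\frac1{4\pi}\int_M\bigl(|\nabla\sigma|^2+2\hat K\sigma\bigr)
+\frac1{2\pi}\oint\hat k\sigma ,
\end{gather}
where $I$ is evaluated with $\hg$. The determinant of a Neumann scalar has an
extra anomaly proportional to $\oint k$, which is absent for the ghosts
\cite{alvarez}. As usual it is cancelled by a factor $\exp(\oint k/8\pi)$ in
the measure $[\cD\phi]_g$.

The classical solutions are the stationary points of $I$ at fixed $A$ and
$\ell_i$. They are metrics $g$ with constant $K$, and with constant $k=k_i$ on
each $C_i$. Along a family of solutions in one conformal class,
\begin{equation}\label{dI}
4\pi\,\d I=K\,\d A+2\sum_ik_i\,\d\ell_i .
\end{equation}

By \rf{weyl} we may use the solution $g$ itself as reference metric. We add the
constraints to the action with multipliers $\mu=-K/4\pi b^2$ and
$\mu_i=-k_i/2\pi b^2$. The terms linear in $\phi$ then cancel up to $O(b)$, and
\begin{equation}\label{quad}
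4\pi S^{(2)}=\int_M\bigl(|\nabla\phi|^2-2K\phi^2\bigr)-\oint k\phi^2 .
\end{equation}
The operator associated with this form is
\begin{equation}\label{L}
L=-\nabla^2-2K,\qquad(\prt_n-k)\phi=0\quad\mbox{on }\prt M .
\end{equation}
The linearized constraints set $\int\phi$ and $\oint_{C_i}\phi$ to zero. Let
$\cG$ be the matrix of $L^{-1}$ between these $N+1$ functionals. A variation
$\delta g=2\varphi g$ changes the curvatures by $\delta K=L\varphi$ and
$\delta k=(\prt_n-k)\varphi$. Therefore
\begin{equation}\label{D}
2\det\cG=\cD\equiv\det\frac{\prt(A,\ell_1,\dots,\ell_N)}{\prt(K,k_1,\dots,k_N)},
\end{equation}
the derivatives being taken at fixed moduli. We assume that the solution is
non-degenerate, i.e.\ that $L$ is invertible and $\cD\neq0$. Its contribution at
one loop is\footnote{All determinants of differential operators are defined by
zeta functions. Point splitting would shift the coincident Green function by a
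constant in the bulk and by twice that constant on the boundary. This changes
$\ln\det L$ by a multiple of $KA+\oint k=2\pi\chi$, and affects only $C$.}
\begin{equation}\label{gauss}
\Gamma_{\hg}=C\,\e^{-c_LI/6}\,\e^{\oint k/8\pi}\,\bigl|\cD\det L\bigr|^{-1/2}.
\end{equation}
Here and below $C$ denotes a constant which depends only on $b$ and the
topology. An unstable solution contributes a phase in addition.

In \cite{ahn} a non-local term was added to the boundary condition in \rf{L}.
For several boundaries it takes the form
$(\prt_n-k)\phi|_{C_i}=\sum_jB_{ij}\oint_{C_j}\phi$ with $B$ symmetric. This
subtracts $\sum B_{ij}\oint_{C_i}\phi\oint_{C_j}\phi$ from \rf{quad}. It is a
perturbation of finite rank, and so
\begin{equation}
\det L\to\det L\,\det(1-B\cG),\qquad\cG\to(1-\cG B)^{-1}\cG ,
\end{equation}
where $B$ is extended by zeros. The product in \rf{gauss} is unchanged. The
function $E(x)$ of \cite{ahn}, which parametrizes $B$, is therefore not
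determined by the wave function, and we can set $B=0$. This agrees with the
free boundary conditions of \cite{cf}. In Appendix D we identify the step in
\cite{ahn} which suggested otherwise.

\section{The one-loop correction}

From now on $\chi<0$. We put
\begin{equation}
j_i=k_i^2+K,\qquad\theta_i=\ell_i\sqrt{j_i},\qquad J=D^2+k^2+K ,
\end{equation}
and assume $K\neq0$ and $j_i\neq0$. The excluded values are reached by
continuity, since $K$ and $k_i$ can be varied freely when $L$ is invertible.
The holonomy of $g$ around $C_i$ is a rotation by $\theta_i$, or a translation
if $\theta_i$ is imaginary. We call $C_i$ {\em resonant} if
$\theta_i\in2\pi\mathbb Z$. Such boundaries are treated in Appendix C. In the
next two subsections we suppose that there are none, so that $J$ is invertible.

\subsection{The volume form on the space of solutions}

At fixed $K$ and $k_i$ the solution depends smoothly on the moduli. The
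$\ell_i$ are then functions on Teichm\"uller space, and the holonomy of $g$
defines a family of flat connections. The level sets of the $\ell_i$ carry the
Goldman symplectic form $\omega$ \cite{goldman}. We normalize it by the
invariant norm $K|\xi|^2+(\frac12\curl\xi)^2$ of a Killing field $\xi$, and
define
\begin{equation}\label{Omega}
\Omega=\left|\,\frac{\omega^d}{d!}\wedge\bigwedge_{i=1}^N
\frac{\sqrt{j_i}\;\d\ell_i}{2\sin(\theta_i/2)}\,\right|,\qquad d=3h-3+N .
\end{equation}
For $K=-1$ and $|k_i|<1$ the boundaries run parallel to closed geodesics of
lengths $l_i=\ell_i\sqrt{1-k_i^2}$. Wolpert's formula \cite{wolpert} then gives,
in Fenchel--Nielsen coordinates,
\begin{equation}\label{FN}
\Omega=\prod_{a=1}^d\d l_a\,\d\tau_a\;\prod_{i=1}^N\frac{\d l_i}{2\sinh(l_i/2)} .
\end{equation}
Our main result is the identity
\begin{equation}\label{main}
\boxed{\;|\det L|=2^{\chi/2}\,|K|^{-\chi}\,\e^{\oint k/4\pi}\;
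\frac{\Zgh(g)}{\Omega}\;}
\end{equation}
The last factor is a ratio of two volume elements, and so a number.

To prove it we first describe the tangent space $T$ of Teichm\"uller space by
functions on the boundary. Let us move the boundary outwards by $w$. There is a
unique vector field with $Hv=0$, $v_n=w$ and $(Pv)_{nt}=0$, and the transverse
traceless tensor $Pv\equiv2q$ represents the change of the moduli. Let $F$ be
the space of boundary values $q'_{tt}$ of transverse traceless tensors with
$q'_{nt}=0$. These tensors are holomorphic quadratic differentials, so they are
determined by $q'_{tt}$, and $\dim F=-3\chi$. An integration by parts gives
\begin{equation}\label{riesz}
\int_Mq^{ab}q'_{ab}=-\oint w\,q'_{tt}.
\end{equation}
Hence $T=L^2(\prt M)/F^\perp$, and \rf{riesz} is the metric which defines
$\vol$. Moreover, $w\in F^\perp$ if and only if $v$ is a conformal Killing
field. In that case $\star v$ is one too. The map $\cH:v_n\mapsto v_t$ thus
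preserves $F^\perp$ and satisfies
\begin{equation}\label{hilbert}
\cH^2=-1 .
\end{equation}
It is the analogue for vector fields of the Hilbert transform used in
\cite{belishev}.

The displacement changes $k$ by $-Jw$. We restore $k$ by a variation
$\delta g=2\varphi g$ with $L\varphi=0$ and $(\prt_n-k)\varphi=Jw$. Let $G$ be
the symmetric operator which takes $(\prt_n-k)\varphi$ to the boundary value of
$\varphi$. The total relative change of the line element is $Uw$, where
\begin{equation}\label{U}
U=GJ+k,\qquad\d\ell_i(w)=\oint_{C_i}Uw .
\end{equation}
On the subspace $T_0\subset T$ where all $\d\ell_i$ vanish we can write
$Uw=-Du$. In Appendix B we show that there
\begin{equation}\label{omega}
\omega(w,w')=\oint\bigl(w\,JDw'-u\,JDu'\bigr).
\end{equation}

\subsection{The determinant of the quadratic action}

The idea is to solve the ghost equation by two solutions of the scalar
equation. We include a spectral parameter $\lambda$ and put
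$\kappa=K-\lambda/2$. Since $H=-\nabla\dv-\star\nabla\curl-2K$, the solutions of
$(H+\lambda)v=0$, with no boundary condition imposed, are
\begin{equation}\label{sol}
\kappa v=\nabla\alpha+\star\nabla\beta,\qquad(L+\lambda)\alpha=(L+\lambda)\beta=0,
\end{equation}
where $\alpha=-\frac12\dv v$ and $\beta=-\frac12\curl v$. They are labelled by
$r_\alpha=(\prt_n-k)\alpha$ and $r_\beta=(\prt_n-k)\beta$. With $q=\frac12Pv$,
the relations $\nabla_tn=kt$ and $\nabla_tt=-kn$ give
\begin{equation}\label{comp}
\begin{aligned}
\kappa v_n&=\prt_n\alpha-D\beta,&\qquad q_{nt}&=Dv_n-kv_t-\beta,\\
\kappa v_t&=D\alpha+\prt_n\beta,&q_{tt}&=Dv_t+kv_n+\alpha .
\end{aligned}
\end{equation}
Substituting the left column into the right one we obtain
\begin{equation}\label{q}
\kappa q_{nt}=Dr_\alpha-U^Tr_\beta,\qquad\kappa q_{tt}=Dr_\beta+U^Tr_\alpha .
\end{equation}
Here $U^T=(D^2+k^2+\kappa)G+k$, with $G$ defined for $L+\lambda$. At $\lambda=0$
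this is the transpose of \rf{U}, and $U^TJ=JU$.

A conformal Killing field $v$ solves \rf{sol} with $\lambda=0$. The change of
$k$ which it generates can be computed from the Weyl factor $-\alpha$, or from
the displacement $v_n$. Comparing the two, and doing the same for $\star v$, we
find
\begin{equation}\label{ckv}
r_\alpha=Jv_n,\qquad r_\beta=Jv_t\qquad(q=0).
\end{equation}

Let $\cC=\mathbb R^N$ be the space of locally constant functions on $\prt M$,
and $\Pi$ the orthogonal projection onto it. By \rf{q}, for each function $y$
and each $c\in\cC$ there is a unique solution \rf{sol} with
\begin{equation}\label{data}
r_\beta=Jy,\qquad q_{nt}\in\cC,\qquad\Pi r_\alpha=\kappa c .
\end{equation}
We define an operator on $L^2(\prt M)\oplus\cC$ by $\cZ(y,c)=(v_n,q_{nt})$. In
Appendix A we show that $\cZ$ differs by a trace class operator from a fixed
operator $\cJ_0$ with $\cJ_0^2=-1$, and that at $\lambda=0$
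\begin{equation}\label{ratio}
\frac{\det H}{(\det L)^2}=|2K|^{-\chi}\,\e^{-\oint k/2\pi}\,
\bigl|{\det}_F(\cJ_0^{-1}\cZ)\bigr|\,\prod_i\frac{\ell_i}{|4\sin^2(\theta_i/2)|},
\end{equation}
where ${\det}_F$ is the Fredholm determinant. In particular $\cZ$ is
invertible. We now set $\lambda=0$ and evaluate this determinant.

First we remove the conformal Killing fields. By \rf{ckv}, for $w\in F^\perp$,
\begin{equation}\label{Zckv}
\cZ(\cH w,\;\Pi Jw/K)=(w,0).
\end{equation}
We shift $c$ by a linear function of $y$, which has unit determinant, so that
the argument in \rf{Zckv} becomes $(\cH w,0)$. Then $\cZ$ is block triangular on
$F^\perp\oplus(F\oplus\cC)$. Its diagonal blocks are $\cH^{-1}$ and a finite
matrix $\cZ_0$. Put $\cJ_1=\cH^{-1}\oplus1$. The operator $\cJ_1^{-1}\cZ$ is the
identity plus an operator of finite rank, and its determinant is $\det\cZ_0$. By
\rf{hilbert},
\begin{equation}\label{trick}
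{\det}_F(\cJ_0^{-1}\cJ_1)^2={\det}_F(\cJ_0^{-1}\cJ_1\,\cJ_1\cJ_0^{-1})
={\det}_F(-\cJ_1^2)=\pm1 .
\end{equation}
Hence $|{\det}_F(\cJ_0^{-1}\cZ)|=|\det\cZ_0|$. All but finitely many modes have
cancelled.

It remains to calculate $\cZ_0$, which acts on $T\oplus\cC$. We identify the
target with $T^*\oplus\cC$ by the metric. When $q_{nt}=0$, eq.\ \rf{riesz} shows
that $v_n$ corresponds to the functional $w\mapsto-\oint wq_{tt}$. We apply
\rf{q} to three successively larger subspaces.

(i) If $y=0$, then $r_\alpha=Kc$, $q_{nt}=0$ and
\begin{equation}\label{s1}
\oint wq_{tt}=\sum_ic_i\,\d\ell_i(w).
\end{equation}
Since $\cZ_0$ is injective, the $\d\ell_i$ are independent, and $\dim T_0=2d$.

(ii) If $y\in T_0$, we write $Uy=-Du_y$ with $\Pi u_y=0$. Then $q_{nt}=0$ and
$r_\alpha=-Ju_y+Kc$. For $w\in T_0$ we get
\begin{equation}\label{s2}
K\oint wq_{tt}=\oint\bigl(w\,JDy-(Uw)Ju_y\bigr)=\omega(w,y).
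\end{equation}

(iii) For general $y$ we apply $\Pi$ to the first equation in \rf{q}, which gives
\begin{equation}\label{s3}
q_{nt}\big|_{C_i}=-\frac{j_i}{K\ell_i}\,\d\ell_i(y).
\end{equation}

Thus $\cZ_0$ is triangular with respect to
$\cC\subset T_0\oplus\cC\subset T\oplus\cC$ in the source and
${\rm span}(\d\ell_i)\subset T^*\subset T^*\oplus\cC$ in the target. Its diagonal
blocks are \rf{s1}--\rf{s3}. Since $2d+N=-3\chi$, their determinants multiply to
\begin{equation}\label{Z0}
|\det\cZ_0|=|K|^{3\chi}
\left(\frac{\omega^d\wedge\d\ell_1\wedge\dots\wedge\d\ell_N}{d!\;\vol}\right)^2
\prod_i\frac{|j_i|}{\ell_i}.
\end{equation}
Inserting \rf{Z0} in \rf{ratio} we obtain
$\det H/(\det L)^2=2^{-\chi}|K|^{2\chi}\e^{-\oint k/2\pi}(\Omega/\vol)^2$, which
is \rf{main}.

\subsection{The wave function}

We substitute \rf{main} in \rf{gauss} and use \rf{weyl} for the ghosts. The
factors containing $\oint k$ cancel. The coefficient of $I$ becomes
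$(c_L-13)/6=b^{-2}+b^2$, which has no term of order one. To one loop we
therefore have
\begin{equation}\label{wave}
\boxed{\;\Gamma_{\hg}(A,\ell)=C\,\e^{-I/b^2}
\left|\frac{K^\chi\,\Omega}{\cD\,\Zgh(\hg)}\right|^{1/2}}
\end{equation}
The only functional determinant left is $\Zgh(\hg)$, which does not depend on
$A$ or $\ell_i$. The amplitude at fixed cosmological constants is obtained by
omitting $\cD$ and multiplying by $\exp(-\mu A-\sum\mu_i\ell_i)$. Under
$g\to s^2g$ the measure $\Gamma\,\d A\prod\d\ell_i$ given by \rf{wave} scales as
$s^{-\chi Q/b}$, as it must. Further checks are made in Appendix D.

As an example, take a sphere of curvature $K$ with three disjoint round holes.
Let their angular radii be $\rho_i$, and let their centres be at linearly
independent unit vectors $e_i$. Then $k_i=-\sqrt K\cot\rho_i$ and
\begin{equation}
\ell_i=\frac{2\pi\sin\rho_i}{\sqrt K},\qquad
A=\frac{2\pi}K\Bigl(\sum_i\cos\rho_i-1\Bigr),\qquad
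\eta_{ij}=\frac{\cos\rho_i\cos\rho_j-e_i\cdot e_j}{\sin\rho_i\sin\rho_j}.
\end{equation}
The inversive distances $\eta_{12},\eta_{13},\eta_{23}$ are the conformal moduli,
and $\eta_{ii}=-1$. These solutions fill an open set of the seven parameters
$(A,\ell_i,\eta_{ij})$. All three boundaries are resonant, and in Appendix C we
find
\begin{equation}\label{Om3}
\Omega=\frac{\d\eta_{12}\,\d\eta_{13}\,\d\eta_{23}}\Delta,\qquad
\Delta=\det\bigl(\cot\rho_i\cot\rho_j-\eta_{ij}\bigr).
\end{equation}
Integrating \rf{dI} and differentiating $A$ and $\ell_i$ gives
\begin{align}
I&=\tfrac12\ln K-\sum_i\Bigl(\tfrac12\cos\rho_i+\ln\tan\frac{\rho_i}2\Bigr)+I_0(\eta),\\
\cD&=-\frac{8\pi^4}{K^5}\,\Xi,\qquad
\Xi=\Bigl(\sum_i(\cos\rho_i+\sec\rho_i)-2\Bigr)\prod_i\cos\rho_i\sin^2\rho_i .
\end{align}
Up to a function of the moduli alone, the contribution of this solution to the
wave function of three loops is
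\begin{equation}\label{three}
\Gamma(A,\ell_1,\ell_2,\ell_3)\propto\frac{K^2}{\sqrt{|\Delta\,\Xi|}}
\left(\frac1{\sqrt K}\prod_{i=1}^3\e^{\frac12\cos\rho_i}\tan\frac{\rho_i}2\right)^{1/b^2}.
\end{equation}

\section{Discussion}

We have reduced the one-loop correction to the macroscopic wave functions with
$\chi<0$ to the classical solution and its first derivatives. The reduction
works because the Liouville and ghost problems have the same solutions in the
bulk, while their boundary data are related by the ordinary differential
operator $J$. The factors $\sin(\theta_i/2)$ come from its determinant.

The identity \rf{main} has a second interpretation. In conformal gauge,
$\Zgh/|\det L|$ is the measure obtained by integrating over metrics with delta
functions which fix $K$ and $k_i$. This is the measure of Jackiw--Teitelboim
gravity with boundaries of fixed extrinsic curvature. Eq.\ \rf{main} proves
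that it is $\Omega$, up to a local factor. The weight $1/(2\sinh(l/2))$ in
\rf{FN} is the one found for end-of-the-world branes in \cite{gjk}. For the
massless Laplacian, explicit formulas for the determinant of the
Dirichlet-to-Neumann operator were given in \cite{gg}. They concern a different
operator from ours.

Let us also state what has not been done. Eq.\ \rf{main} is exact, but \rf{wave}
is the one-loop term of a saddle point expansion, and we have not estimated the
remainder. For $K<0$ and $k_i\leq0$, at fixed cosmological constants, the
Gaussian approximation is justified by \cite{cercle}. For $K>0$ there can be
several solutions, and we have not decided which one dominates. Finally, a
comparison with the matrix model loop functions requires the integral over the
moduli, for which \rf{wave} supplies the Liouville factor.

\appendix

\section{Reduction of the Determinants to the Boundary}

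Here we derive \rf{ratio}. We take $\lambda$ large and positive, and continue to
$\lambda=0$ at the end.

\subsection*{Comparison of boundary conditions}

Let $L_N$ and $L_D$ be $L$ with Neumann and Dirichlet conditions, and let $H_a$
be $H$ with the conditions $v_n=\curl v=0$. Let $\Lambda$ be the
Dirichlet-to-Neumann operator of $L+\lambda$, and put $W=1-k\Lambda^{-1}$, so
that $G=\Lambda^{-1}W^{-1}$.

The non-zero spectrum of the Hodge Laplacian $H_a+2K$ is the union of the
non-zero Neumann and Dirichlet spectra of $-\nabla^2$, and there are $1-\chi$
harmonic forms. Hence
\begin{equation}\label{hodge}
\det(H_a+\lambda)=(-2\kappa)^{-\chi}\det(L_N+\lambda)\det(L_D+\lambda).
\end{equation}

By the theorem of \cite{bfk}, the ratio $\det(L_N+\lambda)/\det(L_D+\lambda)$ is a
constant times the zeta determinant of $\Lambda$. The constant is fixed by the
fact that the logarithm of the ratio has no constant term at large $\lambda$.
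The symbol of $\Lambda$ begins
$(p^2+\lambda)^{1/2}-\frac12k\lambda/(p^2+\lambda)$. The constant term of
$\ln\det\Lambda$ is therefore
$-\oint k\int\frac{\d p}{4\pi}\lambda(p^2+\lambda)^{-3/2}=-\oint k/2\pi$, and
(see also \cite{kl})
\begin{equation}\label{bfk}
\det(L_N+\lambda)=\e^{\oint k/2\pi}\det(L_D+\lambda)\,\det\Lambda .
\end{equation}

The quadratic form of $L$ is that of $L_N$ minus $\oint k\phi^2$. The form of $H$
is that of $H_a$ minus $2\oint kv_t^2$. For $H_a$ the role of $\Lambda^{-1}$ is
played by the map from $\curl v$ to $v_t$ on solutions with $v_n=0$. By
\rf{comp} it is
\begin{equation}
R=-\frac1{2\kappa}\bigl(\Lambda+D\Lambda^{-1}D\bigr).
\end{equation}
The resolvent formula for such perturbations gives
\begin{equation}
\prt_\lambda\ln\frac{\det(L+\lambda)}{\det(L_N+\lambda)}={\rm Tr}\,W^{-1}\prt_\lambda W,
\end{equation}
and the same for $H$ and $H_a$ with $1-2kR$ in place of $W$. It follows that
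\begin{equation}\label{krein}
\frac{\det(H+\lambda)}{\det(H_a+\lambda)}
\left(\frac{\det(L_N+\lambda)}{\det(L+\lambda)}\right)^2
={\det}_F\bigl[(1-2kR)W^{-2}\bigr]
\end{equation}
up to a constant factor. This factor is one, because both sides tend to one as
$\lambda\to\infty$. On the left, the Robin terms change the heat traces by
$\oint k/\pi$ for $H$ and by $\oint k/2\pi$ for $L$, up to terms which vanish at
small time \cite{bg}. These cancel. On the right, $R$ and $\Lambda^{-1}$ have the
same principal symbol $(p^2+\lambda)^{-1/2}$. The operator in brackets thus
differs from one by $O(\lambda^{-1/2})$ in trace norm. Combining
\rf{hodge}, \rf{bfk} and \rf{krein},
\begin{equation}\label{step1}
\frac{\det(H+\lambda)}{\det(L+\lambda)^2}=(-2\kappa)^{-\chi}\,\e^{-\oint k/2\pi}\;
\frac{{\det}_F\bigl[(1-2kR)W^{-2}\bigr]}{\det\Lambda}.
\end{equation}
This formula holds for any $\chi$.

\subsection*{The operator $\cZ$}

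Eliminating $\alpha$ from \rf{comp} we find
\begin{equation}
DWv_n-q_{nt}=(1-2kR)\beta,\qquad\kappa Wv_n=r_\alpha-WD\beta .
\end{equation}
Put $\hat p=|D|+\Pi$ and $\cJ_0(a,e)=(D\hat p^{-1}a-e,\;\Pi a)$, so that
$\cJ_0^2=-1$. For the solution \rf{data} we have $\beta=GJy$, and the two
equations give
\begin{equation}\label{tri}
\cJ_0\begin{pmatrix}\hat pW&0\\0&1\end{pmatrix}\cZ
=\begin{pmatrix}(1-2kR)\Lambda^{-1}W^{-1}J&0\\ *&1\end{pmatrix}.
\end{equation}

The metric is rotationally symmetric near each $C_i$. Every operator in \rf{tri}
is therefore a Fourier multiplier plus a smoothing operator. The multipliers
commute, and the Fredholm determinant is multiplicative on operators of the
form $1+$ smoothing. We may thus reorder the factors inside ${\det}_F$. At fixed
$\lambda$ we have $\Lambda=|D|+O(|D|^{-1})$ and $R=|D|^{-1}+O(|D|^{-2})$. Hence
$\cJ_0^{-1}\cZ-1$ has order $-2$ and is of trace class, and
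\begin{equation}\label{step2}
{\det}_F(\cJ_0^{-1}\cZ)=\pm\,{\det}_F\bigl[(1-2kR)W^{-2}\bigr]\;
{\det}_F(\hat p\Lambda^{-1})\;{\det}_F(-\hat p^{-2}J).
\end{equation}
The zeta determinant of $\hat p$ is $\prod\ell_i$. Together with the product
formula for the sine this gives
\begin{equation}
{\det}_F(\hat p\Lambda^{-1})=\frac{\prod_i\ell_i}{\det\Lambda},\qquad
{\det}_F(-\hat p^{-2}J)=\prod_i\frac{-4\sin^2(\theta_i/2)}{\ell_i^2}.
\end{equation}
We use \rf{step2} to eliminate $\Lambda$, $R$ and $W$ from \rf{step1}. The
resulting identity is between meromorphic functions of $\lambda$. The operator
$\cZ$ is built from $G$, $1/\kappa$ and fixed multipliers, so it is holomorphic at
$\lambda=0$, even if $L_N$ or $L_D$ is singular there. Setting $\lambda=0$ gives
\rf{ratio}.

\section{The Symplectic Form}

A Killing field $V$ is determined by the pair $(V,\psi)$ at one point, where
$\psi=\frac12\curl V$. Such pairs are the parallel sections of the flat
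connection
\begin{equation}
{\sf d}_X(V,\psi)=\bigl(\nabla_XV-\psi\star\!X,\;\prt_X\psi-K(\star V)\cdot X\bigr),
\end{equation}
which preserves the form $\langle\,,\rangle=K|V|^2+\psi^2$. A displacement of
the boundary does not change the holonomy, so only the Weyl factor $\varphi$
contributes. Since $L\varphi=0$, it is locally generated by a conformal Killing
field $V$ with $\frac12\dv V=\varphi$. The monodromy of $V$ is the variation of
the holonomy. By \rf{sol} we have $KV=-\nabla\varphi-\star\nabla\psi$, and this
variation is represented by the closed one-form
\begin{equation}
a(X)={\sf d}_X(V,\psi)=\bigl(\varphi X,\;(\star\nabla\varphi)\cdot X\bigr).
\end{equation}
If $a$ and $a'$ are exact along the boundary, with $a={\sf d}s$ there, the
Goldman form is \cite{goldman}
\begin{equation}
\omega=\int_M\langle a\wedge a'\rangle-\oint\langle s,a'\rangle .
\end{equation}
For $w\in T_0$ we have $\varphi=-(Du+kw)$ on $\prt M$. With $\psi=Dw-ku$ we also
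have $\prt_n\varphi=Jw+k\varphi=D\psi+Kw$. These two equations say that
$a(t)={\sf d}_ts$ for $s=(-wn-ut,\;\psi)$. In the bulk
$\langle a\wedge a'\rangle=\d\varphi\wedge\d\varphi'$. Hence
\begin{equation}
\omega=\oint\bigl[\varphi\,D\varphi'+Ku\varphi'-\psi(D\psi'+Kw')\bigr].
\end{equation}
We substitute $\varphi$ and $\psi$ and integrate by parts. The terms which mix
$u$ and $w$ cancel, and the remaining ones give \rf{omega}.

\section{Resonant Boundaries}

\subsection*{The volume form}

On a resonant circle $J$ has the zero modes
$a_i\cos(\sqrt{j_i}\,s)+b_i\sin(\sqrt{j_i}\,s)$. Let $\cN=\ker J$, and let $\cK$
be the space of Killing fields on $M$, with no boundary condition. By \rf{ckv},
the map $\xi\mapsto\xi_n$ identifies $\cK$ with $\cN\cap F^\perp$. Define
$\iota:\cK\to\cC$ by $\iota(\xi)=\Pi J\xi_t$.

According to \rf{s1}, $\sum c_i\d\ell_i$ vanishes exactly when the solution with
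$y=0$ has $q=0$. That solution is then $\star\xi$ with $\xi\in\cK$, so the
condition is $c\in\iota(\cK)$. Furthermore $Uw=kw$ on $\cN$, so that $\d\ell_i$
and $\omega$ vanish on $\cN$. The sequence
\begin{equation}\label{seq}
0\to\cK\to\cN\to T\xrightarrow{\ \d\ell\ }\mathbb R^N\xrightarrow{\ \iota^*\ }\cK^*\to0
\end{equation}
is therefore exact except at $T$. There its cohomology is $T_1=T_0/(\cN/\cK)$,
which carries the form $\omega$.

We give $T_1$ the symplectic volume, $\mathbb R^N$ the standard volume, and $\cN$
the volume $\prod|K|\sqrt{j_i}\,\d a_i\d b_i$. On $\cK$ and $\cK^*$ we take any
pair of dual volumes, the choice of which cancels. Then \rf{seq} defines a volume
element on $T$. We multiply it by $|\sqrt{j_i}/(2\sin(\theta_i/2))|$ for each
non-resonant boundary, and call the result $\Omega$. We claim that \rf{main}
holds with this $\Omega$.

\subsection*{The determinant}

We replace $r_\beta=Jy$ in \rf{data} by $r_\beta=Jy+m$ with $m\in\cN$, and put
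$\cZ(y,m,c)=(v_n,\Pi_\cN y,q_{nt})$, where $\Pi_\cN$ projects onto $\cN$. In
\rf{tri} the operator $J$ is replaced by $(y,m)\mapsto(Jy+m,\Pi_\cN y)$, whose
determinant is that of $J$ with the zero modes omitted. Thus \rf{ratio} holds
with $4\sin^2(\theta_i/2)$ replaced by $\ell_i^2/4j_i$ on resonant circles. The
argument \rf{trick} is unchanged. It leaves the determinant of the map $\cZ_0$
induced on the quotients by the conformal Killing fields.

This map is triangular, now with five diagonal blocks. We use the $L^2$ volume
on $\cN$.
\begin{enumerate}
\item For $y\in\cN$ we have $\cZ(y,0,0)=(0,y,0)$. This block is the identity.
\item By \rf{Zckv}, what remains of $c$ is its class modulo $\iota(\cK)/K$. It is
mapped to $\sum c_i\d\ell_i$, as in \rf{s1}.
\item The space $T_1$ is mapped to its dual by $\omega/K$, as in \rf{s2}.
\item The space $T/T_0$ is mapped by \rf{s3} to $q_{nt}=-j_ix_i/K\ell_i$ with
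$x=\d\ell(y)$.
\item The rest of the target is measured by $\Pi_\cN q_{tt}$. Applying $\Pi_\cN$
to \rf{q} gives $\Pi_\cN r_\alpha=kD^{-1}m$, and then
$\Pi_\cN q_{tt}=-D^{-1}m$. The determinant is $1/j_i$ for each resonant circle.
\end{enumerate}
To compare the volumes in the last two blocks, write $q_{nt}=-j_ix_i/K\ell_i$
with arbitrary $x$. For $\xi\in\cK$ we have $\int q^{ab}\nabla_a\xi_b=0$, and so
\begin{equation}
\oint\xi_nq_{tt}=\oint\xi_tq_{nt}=-\frac1K\sum_ix_i\,\iota(\xi)_i .
\end{equation}
The target of block 4 is thus the kernel of $\iota^*/K$, with the induced volume.
Relative to the volumes defined by \rf{seq}, blocks 2 and 4 each acquire a factor
$|K|^{\dim\cK}$. Block 3 gives $|K|^{-\dim T_1}$, and the change from $q_{nt}$ to
$x$ gives $\prod|j_i/K\ell_i|$. By \rf{seq} the total power of $|K|$ is
$3\chi+\dim\cN$. Hence
\begin{equation}
|\det\cZ_0|=|K|^{3\chi}\Bigl(\frac{\Omega_0}\vol\Bigr)^2
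\prod_i\frac{|j_i|}{\ell_i}\prod_{\rm resonant}\frac{K^2}{j_i},
\end{equation}
where $\Omega_0$ is the volume defined by \rf{seq} with the $L^2$ volume
$\prod\frac12\ell_i\,\d a_i\d b_i$ on $\cN$. In \rf{ratio} each resonant circle
now contributes the factor $4K^2j_i/\ell_i^2$. Its square root converts
$\frac12\ell_i\,\d a_i\d b_i$ into $|K|\sqrt{j_i}\,\d a_i\d b_i$, which proves the
claim.

\subsection*{The sphere with three holes}

A zero mode of $L$ is a deformation at fixed $K$, $k_i$ and moduli. The product
of the three boundary holonomies is trivial, which forces
$\sum\sqrt{j_i}\,\delta\ell_i\,e_i=0$, and so $\delta\ell_i=0$. The surface then
remains a sphere with round holes. The $e_i\cdot e_j$ are fixed, so the
deformation is a rotation and the zero mode vanishes. Thus $L$ is invertible.

In \rf{seq} we have $\cK=so(3)$, $\dim\cN=6$ and $T_1=0$. For a rotation with
angular velocity $\xi$ one finds $\iota(\xi)_i=\pm\sqrt{j_i}\,\xi\cdot e_i$, and
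$K\,\d a_i\d b_i=\d^2e_i$. Therefore
\begin{equation}
\Omega=\frac{\d^2e_1\,\d^2e_2\,\d^2e_3}{\d^3\xi\;|\det(e_1,e_2,e_3)|}
=\frac{\prod_{i<j}\d(e_i\cdot e_j)}{\det(e_i\cdot e_j)} .
\end{equation}
Changing variables to $\eta_{ij}$ at fixed $\rho_i$ gives \rf{Om3}.

\section{Comparison with Known Results}

\subsection*{The disk}

Eq.\ \rf{step1} also completes the calculation of \cite{ahn}. On the disk all
operators are diagonal in the Fourier modes $p=2\pi m/\ell$, and
$j=(2\pi/\ell)^2$. The right-hand side of \rf{step1} is
\begin{equation}
-\frac{\e^{-k\ell/2\pi}}{2\kappa\ell}\prod_mz_m,\qquad
z_m=\hat p_m\,\frac{(1-2kR_m)\Lambda_m}{(\Lambda_m-k)^2}.
\end{equation}
At $\lambda=0$ we have $\Lambda_m=|p|-K/(|p|+k)$, which gives $z_m=m^2/(m^2-1)$ for
$|m|\geq2$. The modes $m=0,\pm1$ contain the three generators $v_a$ of
$PSL(2,\mathbb R)$, with $v_t=\frac\ell{2\pi}(1,\cos,\sin)$. They also contain the
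two zero modes $\varphi_a=\frac12\dv v_a$ of $L$. To first order in $\lambda$,
\begin{equation}
1-2kR_m=\frac{\lambda\|v_a\|^2}{2k\oint v_t^2},\qquad
\Lambda_{\pm1}-k=\frac{\lambda\|\varphi_a\|^2}{\oint\varphi_a^2}.
\end{equation}
With $\Zgh=({\det}'H)^{1/2}/\prod\|v_a\|$, and with the Faddeev--Popov factor
$\prod\|\varphi_a\|$, we obtain
\begin{equation}
\e^{k\ell/8\pi}\,\frac{\prod\|\varphi_a\|}{|{\det}'L|^{1/2}}=\frac C{\ell\,\Zgh(g)^{1/2}} .
\end{equation}
From $K=(4\pi A-\ell^2)/A^2$ and $k=\ell/A-2\pi/\ell$ we get
$|\cD|=A^2\ell^2/8\pi^2$ and $I=\ell^2/4\pi A+\ln(A/\ell)+{\rm const}$. Hence
\begin{equation}
\Gamma=C\,\ell^{\,1/b^2-2}A^{-1-1/b^2}\exp\Bigl(-\frac{\ell^2}{4\pi b^2A}\Bigr),
\end{equation}
which is the known result \cite{fzz,cf} to this order.

The quantity $XZ-Y^2$ of \cite{ahn} is proportional to $\det\cG$. Take a cap of
angle $\Theta$ on the unit sphere, with the condition $\prt_n\phi=\gamma\phi$ on
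the rotationally symmetric modes. The equations which define $\cG$ are solved by
combinations of a constant and the cosine of the polar angle, and
\begin{equation}
\det\cG=-\frac{\pi^2\sin\Theta\,(1-\cos\Theta)^2}{\sin\Theta+\gamma\cos\Theta}.
\end{equation}
The denominator cancels the dependence on $E(x)$ of the product of eigenvalues
found in \cite{ahn}. The logarithm which was reported there for $XZ-Y^2$, and
which was used to fix $E(x)$, is absent.

\subsection*{Three long tubes}

As a consistency check for $\chi<0$, attach cylinders of large moduli $\tau_i$ to
a fixed pair of pants. Descendants can then be neglected, and the amplitude at
fixed cosmological constants is
\begin{equation}
\int\prod_i\d P_i\,\Psi_i(P_i)\,\e^{-2\pi\tau_i(2P_i^2-1/12)}\;C_{\rm DOZZ}(P_1,P_2,P_3),
\end{equation}
with the boundary wave functions $\Psi_i$ of \cite{fzz} and the structure
constant of \cite{dozz}. Put $l_i=4\pi bP_i$. At order $b^0$ the modulus of
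$\Psi_i$ contributes $\sinh^{-1/2}(l_i/2)$, and that of $C_{\rm DOZZ}$ contributes
$|K|^{-1/2}\prod l_i^{1/2}$. The exponent has the form
$b^{-2}[f(l)-\sum\tau_il_i^2/4\pi]$. At the saddle its Hessian is proportional
to $l_i\,\prt\tau_i/\prt l_j$. The one-loop factor is therefore
\begin{equation}
\left|K^{-1}\,\e^{\pi\sum\tau_i/3}\,\det\frac{\prt l}{\prt\tau}\,
\prod_i\frac1{\sinh(l_i/2)}\right|^{1/2}.
\end{equation}
In this limit $\Zgh\propto\e^{-\pi\sum\tau_i/3}\prod\d\tau_i$, so this agrees
with \rf{FN} and \rf{wave}.

\end{document}
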